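\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Capacity of quantum observable with limited entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unassisted and entanglement-assisted classical capacities $C,C_{ea}$ of a measurement channel are both given by one-letter formulas. We study the capacity at a limited rate of shared entanglement, which connects these two values, and show that it behaves differently. The two-letter rate can exceed Shor's one-letter rate by arbitrarily many bits and by a factor arbitrarily close to $2$, the largest possible. Moreover, no fixed block length gives the capacity of all finite observables. In particular, the trade-off between communication and entanglement is not additive for entanglement-breaking channels. For the uniform observable on the unit sphere we find the capacity at every entanglement rate.
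\end{abstract}

\section{Introduction}

A quantum observable $M=\{M_y;y\in\mathcal Y\}$ defines a quantum-classical channel, which takes a state $\rho$ to the distribution $\{\Tr\rho M_y\}$. Holevo \cite{holevo} gave its classical capacities in the form
\begin{equation}\label{ends}
C(M)=\sup_\pi I(\pi;M),\qquad C_{ea}(M)=\sup_\rho I(\rho;M).
\end{equation}
Here $I(\pi;M)$ is the Shannon information between the label of the ensemble $\pi=\{\pi_x,\rho_x\}$ and the outcome, and $I(\rho;M)$ is the mean reduction of the von Neumann entropy in the measurement. Both formulas involve a single use of the channel. For $C$ the reason is that the channel is entanglement-breaking \cite{shorEB}, while for $C_{ea}$ this is a general fact \cite{bsst}.

The quantities (\ref{ends}) are the end points of the curve $C(M,E)$, the capacity when entanglement is supplied at rate $E$. Shor \cite{shor} expressed this curve as a limit over block lengths. One letter suffices for erasure channels \cite{hw} and for Hadamard channels \cite{bhtw}, which include observables with rank-one elements. Zhu, Zhuang and Shor \cite{zzs} (see also \cite{zzhs}) found a channel with additive $C$ for which one letter does not suffice. Their channel contains Hastings' counterexample \cite{hast} as a branch, so it is not entanglement-breaking. Recently Cheng and Berta \cite{cb} showed that a different quantity, the Petz--R\'enyi information, is superadditive for measurements. To our knowledge, it has remained undecided whether $C(M,E)$ has a one-letter formula of Shor's type for all observables.

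We show that it has not, because two uses of a measurement can draw on the \emph{same} entanglement. This can double the rate (Theorem \ref{t1}), and it can require arbitrarily long blocks (Theorem \ref{t2}). We also compute the whole curve for the continuous observable whose end points were found in \cite{holevo} (Theorem \ref{t3}).

Several ingredients come from the study of the minimal output entropy. These are the pairing of a random channel with its conjugate \cite{haywin,hast}, the passage to a free limit \cite{bcn,col}, the decomposition behind Haagerup's inequality \cite{haag}, and tensor products as a source of large gaps \cite{cy,wang}. That a generic system can be highly entangled with two others was observed in \cite{hlw}. Channels with a classical switch were used in \cite{zzs} and, for an analog of Theorem \ref{t2} for the quantum capacity, in \cite{cub}.

\section{The classical capacities with limited entanglement}

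Logarithms are natural. Unless stated otherwise, spaces are finite-dimensional and outcome sets are finite. Let $A$ be the measured system, $Y$ the outcome and $B$ the receiver's quantum system. Shor's one-letter rate is
\begin{align}
C_1(M,E)&=\sup\Big\{I(\pi;M)+\sum_x\pi_xI(\rho_x;M):\ \sum_x\pi_xS(\rho_x)\le E\Big\}\nonumber\\
&=\sup\{H(Y)-H(Y|XB):\ S(B|X)\le E\}.\label{C1}
\end{align}
In the second line $X$ labels an ensemble of pure states of $AB$. Mixed states may be admitted too, since decomposing them into pure ones increases neither $H(Y|XB)$ nor $S(B|X)$. The function $C_1(M,\cdot)$ is nondecreasing and concave. By \cite{shor,hw} the capacity is
\begin{equation}\label{reg}
C(M,E)=\lim_nC_n(M,E)=\sup_nC_n(M,E),\qquad C_n(M,E)=\tfrac1nC_1(M^{\otimes n},nE).
\end{equation}

For every observable
\begin{equation}\label{upper}
C_n(M,E)\le C_1(M,nE)\le nC_1(M,E).
\end{equation}
Indeed, the rate of an ensemble for $M^{\otimes n}$ is at most $\sum_i[H(Y_i)-H(Y_i|XY_{<i}B)]$. Each bracket is the rate of an ensemble on $A_iB$ with labels $(x,y_{<i})$, and $S(B|XY_{<i})\le nE$. This gives the first inequality, and the second follows from concavity.

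\begin{theorem}\label{t1}
For any $\eta>0$ and $\Gamma_0>0$ there are an observable $M$ and numbers $\Gamma\ge\Gamma_0$, $E_0>0$ such that
\[
C_1(M,E)\le\Gamma\Big(\frac{E}{2E_0}+\eta\Big)\quad\text{for all }E\ge0,\qquad C_2(M,E_0)\ge\Gamma .
\]
Hence the supremum of $C_2/C_1$ over observables and rates equals $2$, and it is approached with arbitrarily large $C_2-C_1$.
\end{theorem}

\begin{theorem}\label{t2}
For every $n$ there are an observable $M$ and a rate $E$ such that
\[
\max_{k\le n}C_k(M,E)<C_{6n+1}(M,E)\le C(M,E).
\]
\end{theorem}

The proofs are in Sec.~4. They use the following quantities. For a state $\omega$ of $AB$ and $\lambda>0$ put
\[
g_M(\omega)=\log|\mathcal Y|-H(Y|B),\qquad \Lambda_\lambda(M)=\sup_{B,\,\omega}\,[g_M(\omega)-\lambda S(B)].
\]
The expression in brackets is convex in $\omega$. Appending to $Y$ an independent uniform variable does not change $g_M$. We may therefore assume that any two given observables have the same outcome set $\mathcal Y$, which we identify with a cyclic group.

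The \emph{switch} of observables $M^1,M^2$ on $\mathcal H_1,\mathcal H_2$ is the observable
\[
M_y=\bigoplus_{v=1,2}\ \bigoplus_{a\in\mathcal Y}M^v_{y-a}
\]
on the corresponding direct sum of copies of $\mathcal H_1,\mathcal H_2$. We call $v$ the mode. The shift $a$ is the device of \cite{shorEq}.

\begin{lemma}\label{switch}
Let $M$ be the switch of $M^1,M^2$, and write $M^{\mathbf v}=M^{v_1}\otimes\dots\otimes M^{v_n}$. Then
\[
nC_n(M,E)\le\lambda nE+\max_{\mathbf v}\Lambda_\lambda(M^{\mathbf v}).
\]
Also $nC_n(M,E)\ge g_{M^{\mathbf v}}(\psi)$ for every $\mathbf v$ and every pure state $\psi$ with $S(B)\le nE$.
\end{lemma}

\emph{Proof.} The rate of an ensemble is at most the average of $g_{M^{\otimes n}}$. Removing the off-diagonal blocks of an input does not affect the outcomes or $B$, so convexity gives the upper bound. For the lower bound, place $\psi$ in the blocks $(v_i,a_i)$ with independent uniform $a_i$. Then the outcomes are uniformly distributed. $\square$

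Let $\Lambda^{(s)}_\lambda$ be the same supremum restricted to $\dim B\le s$. We show in the Appendix that
\begin{equation}\label{trunc}
\Lambda_\lambda(M)\le\Lambda^{(s)}_\lambda(M)+|\mathcal Y|\,s^{-\lambda}.
\end{equation}
The error term does not depend on the dimension of $A$.

\section{Random observables and their free limit}

Fix positive integers $b,p,q$, with $b$ large, such that $r=q/p$ and $1/r$ are at most $b/\log^2b$. In what follows $o(1)$ denotes a quantity that depends only on $b$ and tends to zero as $b\to\infty$.

For each $D$ let $G_1,\dots,G_b$ be independent $pD\times qD$ matrices with independent centered complex Gaussian entries of variance $1/(pD)$. Given $0<\varepsilon\le1/(3b^2)$, put $\gamma=\varepsilon^2/(4b)$ and define $M_D$ by
\begin{equation}\label{obs}
M_{D,y}=\frac{I+\varepsilon A_y}{N},\qquad A_y=\tfrac12\big(\bar\zeta\,G_jG_k^*+\zeta\,G_kG_j^*\big).
\end{equation}
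Here $y=(j,k,\zeta)$ with $j\ne k$ and $\zeta\in\{\pm1,\pm i\}$, and $N=4b(b-1)$. Note that $\sum_yA_y=0$. The matrices $G_j'=r^{-1/2}G_j^T$ form a family of the same kind with $p,q$ interchanged. They define $M_D'$, with its own parameters $\varepsilon',\gamma'$.

We use the theorem of Haagerup and Thorbj\o rnsen \cite{ht}, which strengthens \cite{voi}. \emph{Almost surely, for every polynomial in independent normalized $D\times D$ GUE matrices, the normalized trace and the operator norm converge to the vacuum expectation and the norm of the same polynomial in the operators $l(\xi_i)+l(\xi_i)^*$.} Here $l$ denotes creation operators on the full Fock space $\mathcal F$, and the $\xi_i$ are orthonormal. The norm convergence extends to matrix coefficients, because an injective $*$-homomorphism of $C^*$-algebras is completely isometric. We fix a realization for which the theorem holds for both $G$ and $G'$.

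Split $G_j$ into $D\times D$ blocks, each a complex combination of two GUE matrices. The limit of $G_j$ is then
\[
c_j=p^{-1/2}\sum_{\alpha\le p,\,\beta\le q}e_{\alpha\beta}\otimes\big(l(\xi_{j\alpha\beta})+l(\xi'_{j\alpha\beta})^*\big)=L_j+\sqrt r\,R_j^*,
\]
where $e_{\alpha\beta}$ are matrix units, all the vectors $\xi,\xi'$ are orthonormal, and $L_j$ is the creation part. The relation $l(\xi)^*l(\xi')=\langle\xi|\xi'\rangle I$ gives $L_j^*L_k=\delta_{jk}I$ and $R_j^*R_k=\delta_{jk}I$. Thus on $\mathcal K=\mathbb C^p\otimes\mathcal F$
\begin{equation}\label{wick}
c_jc_k^*=L_jL_k^*+\sqrt r\,(V_{jk}+V_{kj}^*)+r\delta_{jk}I,
\end{equation}
where the $V_{jk}=L_jR_k$ are isometries with mutually orthogonal ranges. Since $\|c_j\|^2\le(1+\sqrt r)^2<3b$, we have $\varepsilon\|A_y\|\le1/b$ for all large $D$, and then $M_D$ is an observable. The same bound holds for the observable $M_\infty$ on $\mathcal K$ obtained by putting $c_j$ in (\ref{obs}).

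For a state $\omega$ of $AB$ define the operator $\Delta(W)$ on $B$ by $\Tr\Delta(W)X=\omega(W\otimes X)$, and let $\sigma=\Delta(I)$. For an observable of the form (\ref{obs}), writing $\Delta_y=\Delta(A_y)$,
\begin{equation}\label{gain}
g(\omega)=\frac1N\sum_y\Tr(\sigma+\varepsilon\Delta_y)\big[\log(\sigma+\varepsilon\Delta_y)-\log\sigma\big].
\end{equation}

\medskip\noindent\textbf{A state serving two measurements.} Regard $G_j$ as a vector $|G_j\rangle$ in $\mathbb C^{pD}\otimes\mathbb C^{qD}$. Let $\Psi_D$ be the normalization of $\sum_j|G_j\rangle\otimes|j\rangle$, the last factor being $B=\mathbb C^b$. Convergence of traces and (\ref{wick}) give, for $j\ne k$,
\[
\frac{\Tr G_a^*G_{a'}}{qD}\to\delta_{aa'},\qquad\frac{\Tr G_a^*G_jG_k^*G_{a'}}{qD}\to\delta_{aj}\delta_{ka'} .
\]
So for the first factor $\sigma\to I/b$ and $\Delta(G_jG_k^*)\to e_{kj}/b$. By (\ref{gain}),
\[
g_{M_D}(\Psi_D)\to\frac1b\sum_\pm\Big(1\pm\frac\varepsilon2\Big)\log\Big(1\pm\frac\varepsilon2\Big)>\gamma .
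\]
Interchanging the first two factors transposes $G_j$, so the same computation applies to $M_D'$ on the second factor. Since $H(YY'|B)\le H(Y|B)+H(Y'|B)$, we obtain for all large $D$
\begin{equation}\label{pair}
g_{M_D\otimes M_D'}(\Psi_D)\ge\gamma+\gamma',\qquad S(B)\le\log b .
\end{equation}

\medskip\noindent\textbf{Limit states.} Let $\omega_D$ be states on $\mathbb C^{pD}\otimes\mathbb C^s$ with $s$ fixed. Along a subsequence, $\omega_D(W\otimes X)$ converges for all matrices $X$ and all polynomials $W$ in the $G_jG_k^*$. By norm convergence, the limits define a state on the $C^*$-algebra generated by the operators $c_jc_k^*\otimes X$. Extend it to a state $\omega$ on $\mathfrak B(\mathcal K)\otimes\mathfrak B(\mathbb C^s)$, which we call a limit state. It need not be normal. This is harmless, because all entropies involving $\omega$ below are those of finite matrices. By continuity, $g_{M_D}(\omega_D)\to g_{M_\infty}(\omega)$ along the subsequence.

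The next lemma is proved in the Appendix.

\begin{lemma}\label{main}
To every state $\omega$ on $\mathfrak B(\mathcal K)\otimes\mathfrak B(\mathbb C^s)$ there corresponds a number $F\in[0,1]$ with the following properties.

(a) $g_{M_\infty}(\omega)\le\gamma(F+o(1))$.

(b) There is a finite observable on $\mathcal K$, with outcome $Z$, from which $M_\infty$ is obtained by classical randomization and for which $F\le I(Z:B)/\log b+o(1)$.

(c) Let $1/r=\lfloor b/\log^2b\rfloor$, and let $\omega$ be a limit of the $AB$ marginals of states $\omega_D$ of $ABC$, where $C$ is any further system. Then, along the subsequence,
\[
F\le\frac12+\frac{\liminf I(A:B|C)_{\omega_D}}{4\log b}+o(1).
\]
\end{lemma}

Consequently, for fixed $s$ and all sufficiently large $D$, every state with $\dim B\le s$ satisfies
\begin{equation}\label{cap}
g_{M_D}(\omega)\le\gamma\Big(\min\Big\{1,\frac{S(B)}{\log b}\Big\}+o(1)\Big).
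\end{equation}
For $r$ as in (c) it also satisfies
\begin{equation}\label{mono}
g_{M_D}(\omega)\le\gamma\Big(\frac12+\frac{I(A:B|C)}{4\log b}+o(1)\Big).
\end{equation}
To see this, increase the error terms of the lemma by $1/b$. A sequence of violating states would then have a limit contradicting the lemma, since $I(Z:B)\le S(B)$.

\begin{lemma}\label{tensor}
Let $\lambda=\gamma/\log b$ and let $K$ be any fixed observable. Then for all sufficiently large $D$
\[
\Lambda_\lambda(M_D\otimes K)\le\Lambda_\lambda(K)+\gamma\,o(1).
\]
\end{lemma}

\emph{Proof.} By (\ref{trunc}) we may fix $s=\dim B$ at a cost of $\gamma/b$. Take a limit state $\omega$ of maximizers, including the input space of $K$ in the finite-dimensional factor. It suffices to prove the bound for $\omega$.

Choose $Z$ as in Lemma \ref{main}(b) for the marginal on $\mathcal K$ and $B$. Let $Y_K$ be the outcome of $K$. Let $p_z$ be the probability of $Z=z$, and $\omega^z$ the conditional state of the input of $K$ and $B$. Since $Y$ is a randomization of $Z$, we have $H(Y_K|BY)\ge H(Y_K|BZ)$. Therefore
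\begin{align*}
g_{M_\infty\otimes K}(\omega)&\le g_{M_\infty}(\omega)+\sum_zp_z\,g_K(\omega^z)\\
&\le\gamma\,o(1)+\lambda I(Z:B)+\Lambda_\lambda(K)+\lambda S(B|Z).
\end{align*}
It remains to use $I(Z:B)+S(B|Z)=S(B)$. $\square$

The lemma does not cover $K=M_D'$, which grows with $D$. This is what leaves room for (\ref{pair}).

\section{Examples}

\textbf{1. Doubling of the rate (proof of Theorem \ref{t1}).} Take $p=q=1$, $\varepsilon=\varepsilon'=1/(3b^2)$ and $\lambda=\gamma/\log b$. Starting from the trivial observable, apply Lemma \ref{tensor} $m$ times to both families. This gives dimensions $D_1,\dots,D_m$, each satisfying (\ref{pair}), such that
\[
M^1=M_{D_1}\otimes\dots\otimes M_{D_m},\qquad M^2=M'_{D_1}\otimes\dots\otimes M'_{D_m}
\]
have $\Lambda_\lambda(M^v)\le m\gamma\,o(1)$.

Let $M$ be their switch, and put $\Gamma=m\gamma$, $E_0=\frac m2\log b$. By Lemma \ref{switch},
\[
C_1(M,E)\le\lambda E+m\gamma\,o(1)=\Gamma\Big(\frac E{2E_0}+o(1)\Big).
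\]
For two uses take the modes $(1,2)$ and the state $\Psi_{D_1}\otimes\dots\otimes\Psi_{D_m}$. By (\ref{pair}) it has $g\ge2\Gamma$ and $S(B)\le2E_0$, so $C_2(M,E_0)\ge\Gamma$. Choose $b$ so that $o(1)\le\eta$, and then $m$ so that $\Gamma\ge\Gamma_0$. The last assertion of the theorem follows from (\ref{upper}).

\bigskip

\textbf{2. Long blocks (proof of Theorem \ref{t2}).} The first mode will consume entanglement and will be slightly unprofitable. The loss is recovered only when many uses of the second mode draw on the same entanglement.

Take $p=\lfloor b/\log^2b\rfloor$, $q=1$, $\varepsilon=1/(3b^2)$ and $\varepsilon'=\varepsilon/\sqrt{2n}$, so that $\gamma'=\gamma/(2n)$. Put
\[
T=6n,\qquad\lambda=\frac\gamma{2\log b},\qquad\beta=\Big(\frac T2+2\Big)\gamma .
\]
Let $M^1=M_D^{\otimes T}$. Let $M^2$ be $M_D'$ with an independent random variable appended to its outcome, chosen so that the logarithm of its alphabet size exceeds its entropy by $\beta$. This adds exactly $\beta$ to $g$. Let $M$ be the switch of $M^1,M^2$.

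Given $n$ and $b$, choose $s$ so that the error in (\ref{trunc}) is at most $\gamma/b$ for all blocks of at most $n$ uses. Then choose $D$ so that (\ref{pair}) holds, (\ref{cap}) holds for $M_D'$, and (\ref{mono}) holds for $M_D$.

Consider a block of $k\le n$ uses, $j$ of them in the first mode, and a state with $\dim B\le s$. By the chain rule, $g$ equals $(k-j)\beta$ plus one term for each factor $M_D$ or $M_D'$. Each term is the mean value of $g$ for that factor in the state conditioned on the earlier outcomes. If $j=0$, then (\ref{cap}) and concavity of the entropy give
\begin{equation}\label{j0}
g\le k\beta+k\gamma'\Big(\frac{S(B)}{\log b}+o(1)\Big)\le k\beta+\lambda S(B)+\gamma\,o(1).
\end{equation}

If $j\ge1$, put the $J=jT$ factors $M_D$ first. Call their inputs $A_1,\dots,A_J$ and write $A_{>i}=A_{i+1}\dots A_J$. We claim that
\begin{equation}\label{chain}
\sum_{i=1}^JI(A_i:B|A_{>i}Y_{<i})\le2S(B)+J/b .
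\end{equation}
This is the monogamy argument of \cite{cw}, with outcomes added to the conditions. Let $U_i=I(A_iA_{>i}:B|Y_{<i})$, so that $U_1\le2S(B)$, and let $U_{J+1}=0$. The bound $M_{D,y}\le(1+1/b)I/N$ implies $I(Y_i:B|A_{>i}Y_{<i})\le1/b$. Hence
\[
U_{i+1}\le I(A_{>i}Y_i:B|Y_{<i})\le I(A_{>i}:B|Y_{<i})+1/b=U_i-I(A_i:B|A_{>i}Y_{<i})+1/b,
\]
and summation gives (\ref{chain}).

Apply (\ref{mono}) with $C=A_{>i}$ to these $J$ factors, and (\ref{cap}) to the others. We obtain
\begin{align*}
g&\le jT\gamma\big(\tfrac12+o(1)\big)+\lambda S(B)+(k-j)\big(\beta+\gamma'(1+o(1))\big)\\
&\le k\beta+\lambda S(B)-2j\gamma+\tfrac12\gamma+nT\gamma\,o(1).
\end{align*}
If $b$ is large in terms of $n$, this is at most $k\beta+\lambda S(B)$. Together with (\ref{j0}), (\ref{trunc}) and Lemma \ref{switch}, it gives
\begin{equation}\label{short}
C_k(M,E)\le\beta+\lambda E+\gamma\,o(1)\qquad(k\le n,\ E\ge0).
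\end{equation}

Now use the first mode once and the second mode $T$ times, with the state $\Psi_D^{\otimes T}$. Then $S(B)\le T\log b$, and by (\ref{pair})
\[
g\ge T(\gamma+\gamma'+\beta)=(T+1)\beta+\lambda T\log b+\gamma .
\]
So at $E=T\log b/(T+1)$ we have $C_{T+1}(M,E)\ge\beta+\lambda E+\gamma/(T+1)$. For large $b$ this exceeds the right side of (\ref{short}), which proves the theorem.

The gap in this example is small, and in neither example have we estimated the dimension. We do not know whether $C(M,E)/C_1(M,E)$ can exceed $2$.

\bigskip

\textbf{3. The uniform observable.} Let $M(d\theta)=d\,|\theta\rangle\langle\theta|\,\nu(d\theta)$, where $\nu$ is the uniform distribution on the unit sphere of $\mathbb C^d$, $d\ge2$. We define $C(M,E)$ by (\ref{C1}) and (\ref{reg}), using differential entropies relative to $\nu$. Let $h(\rho)\le0$ be the differential entropy of the outcome. It differs by a constant from the subentropy \cite{jrw}.

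For $1/d\le a\le1$ let $\rho_a=\operatorname{diag}(a,c,\dots,c)$, where $c=(1-a)/(d-1)$. Then
\[
-h(\rho_a)=(d-1)\int_0^1f\big(d\,(c+(a-c)x)\big)(1-x)^{d-2}\,dx,\qquad f(x)=x\log x .
\]
Let $u$ be the least concave function on $[0,\log d]$ such that $u(S(\rho_a))\ge-h(\rho_a)$ for all $a$.

\begin{theorem}\label{t3}
For the uniform observable, $C(M,E)=C_1(M,E)=E+u(E)$ if $E\le\log d$, and $C(M,E)=\log d$ otherwise.
\end{theorem}

At $E=0$ and $E=\log d$ this gives the values $\log d-\sum_{k=2}^d1/k$ and $\log d$ found in \cite{holevo}. The new ingredient, proved in the Appendix, is the inequality
\begin{equation}\label{sub}
h(\rho)\ge h(\rho_a)\quad\text{whenever }S(\rho)=S(\rho_a).
\end{equation}
The maximum of the subentropy at fixed purity was studied in \cite{db}.

\emph{Proof.} Pure states maximize $-h$, so the concave function $u$ has its maximum at $0$ and is nonincreasing. Monotonicity of relative entropy gives $-h(\rho)\le\log d-S(\rho)$. Hence the concave function $x+u(x)$ has its maximum $\log d$ at $x=\log d$ and is nondecreasing.

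The reduction to one letter follows \cite{bhtw}. For a state $\rho$ of $n$ systems we have $\sum_iS(A_i|Y_{<i})\ge\sum_iS(A_i|A_{<i})=S(\rho)$. The chain rule for $h$, inequality (\ref{sub}) and Jensen's inequality therefore give
\[
-h(\rho)\le\sum_iu\big(S(A_i|Y_{<i})\big)\le n\,u\big(S(\rho)/n\big).
\]
The posterior states are pure, so an ensemble with average $\bar\rho$ has the rate
\[
h(\bar\rho)+\sum_x\pi_x[S(\rho_x)-h(\rho_x)].
\]
By the above this is at most $n[E'+u(E')]$, where $E'=\min\{E,\log d\}$.

Conversely, the point $(E',u(E'))$ is a convex combination of two points $(S(\rho_a),-h(\rho_a))$. Take these two states, each conjugated by a uniformly random discrete Weyl operator. Then $\bar\rho=I/d$, and the bound is attained with $n=1$. $\square$

\section{Appendix}

\textbf{1. Proof of (\ref{trunc}).} Let $P$ project onto eigenvectors for the $s$ largest eigenvalues of the state of $B$, and let $t$ be the probability of $I-P$. Let $\omega_P$ be the state conditioned on $P$. The remaining eigenvalues are at most $1/s$, so
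\[
S(B)_\omega\ge(1-t)S(B)_{\omega_P}+t\log s .
\]
Pinching $B$ by $\{P,I-P\}$ preserves $S(B)$ and increases $S(YB)$ by at most the binary entropy $h_2(t)$. Since $g\le\log|\mathcal Y|$, it follows that
\[
g(\omega)-\lambda S(B)\le(1-t)\Lambda^{(s)}_\lambda+h_2(t)+t\log\big(|\mathcal Y|s^{-\lambda}\big).
\]
Now use $\Lambda^{(s)}_\lambda\ge0$ and $h_2(t)+t\log x\le\log(1+x)\le x$.

\medskip
\textbf{2. Proof of Lemma \ref{main}(a).} Define a unital completely positive map from $b\times b$ matrices to $\mathfrak B(\mathcal K)$ by
\[
\Xi(e_{jk})=L_jL_k^*+\frac{\delta_{jk}}b\Big(I-\sum_iL_iL_i^*\Big).
\]
The state $\omega\circ(\Xi\otimes\mathrm{Id})$ has the density matrix $\sum e_{jk}\otimes\sigma_{jk}$, where $\sigma_{kj}=\Delta(\Xi(e_{jk}))$. All the operators $\Delta(W)$ live on the support of $\sigma$, and inverses are taken there. Put
\[
F=\frac1b\sum_{j,k}\Tr\sigma_{kj}\,\sigma^{-1/2}\sigma_{jk}\,\sigma^{-1/2}\ge0 .
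\]
That $F\le1$ is shown in item 3. We use the Hilbert norm
\[
\|X\|_\sigma^2=\int_0^\infty\Tr X^*(\sigma+z)^{-1}X(\sigma+z)^{-1}dz=\sum_{a,a'}|X_{aa'}|^2\,\kappa(\mu_a,\mu_{a'}),
\]
written in an eigenbasis of $\sigma$ with eigenvalues $\mu_a$. Here
\[
\kappa(x,y)=\frac{\log x-\log y}{x-y}=\int_0^1\frac{dt}{(1-t)x+ty}.
\]
This norm is invariant under $X\mapsto X^*$. Its square decreases with $\sigma$ and is homogeneous of degree $-1$ in $\sigma$.

Expand (\ref{gain}) in $\varepsilon$ by Taylor's formula. The linear terms sum to zero. The second derivative of a summand at $t\in[0,\varepsilon]$ is $\|\Delta_y\|^2_{\sigma+t\Delta_y}$, and $\sigma+t\Delta_y\ge(1-1/b)\sigma$. Averaging over $\zeta$ removes the cross terms, and we obtain
\begin{equation}\label{quad}
g_{M_\infty}(\omega)\le\frac{\varepsilon^2}{2(1-1/b)N}\sum_y\|\Delta_y\|_\sigma^2=\frac{\gamma b}{(b-1)^2}\sum_{j\ne k}\|\Delta(c_jc_k^*)\|_\sigma^2 .
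\end{equation}

We estimate the terms of (\ref{wick}) separately. Since $\kappa(x,y)\le(xy)^{-1/2}$,
\[
\sum_{j\ne k}\|\Delta(L_jL_k^*)\|^2_\sigma\le bF .
\]
For the other terms, split the integral for $\kappa$ at $t=b^2/(1+b^2)$. This gives
\[
\kappa(x,y)\le\frac{\log(1+b^2)}{x}+\frac1{b^2y}.
\]
Apply the Schwarz inequality $|\omega(V\otimes X)|^2\le\omega(VV^*\otimes I)\Tr\sigma X^*X$ with $X=\Delta(V)^*\sigma^{-1}$, and do the same for $V^*$. The result is
\[
\sum_{a,a'}\frac{|\Delta(V)_{aa'}|^2}{\mu_a}\le\omega(VV^*\otimes I),\qquad\sum_{a,a'}\frac{|\Delta(V)_{aa'}|^2}{\mu_{a'}}\le\omega(V^*V\otimes I).
\]
Now $\sum V_{jk}V_{jk}^*\le I$ and $\sum V_{jk}^*V_{jk}=b^2I$. Hence
\[
\sum_{j,k}\|\Delta(V_{jk})\|^2_\sigma\le\ell:=1+\log(1+b^2).
\]
By the triangle inequality, the last sum in (\ref{quad}) is at most $b\big(\sqrt F+2\sqrt{r\ell/b}\big)^2$. Since $r\ell/b\le\ell/\log^2b\to0$, this proves (a).

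\medskip
\textbf{3. Proof of Lemma \ref{main}(b).} For an orthonormal basis $\{\theta\}$ of $\mathbb C^b$, let $X$ be the outcome of the observable $\{\Xi(|\theta\rangle\langle\theta|)\}$. The unnormalized conditional states of $B$ are $\sigma(\theta)=\sum\bar\theta_j\theta_k\sigma_{jk}$. The square-root measurement on $B$ guesses $X$ with probability
\[
\sum_\theta\Tr\sigma(\theta)\sigma^{-1/2}\sigma(\theta)\sigma^{-1/2}.
\]
For a Haar-distributed basis,
\[
\mathsf E\,\bar\theta_j\theta_k\bar\theta_{j'}\theta_{k'}=\frac{\delta_{jk}\delta_{j'k'}+\delta_{jk'}\delta_{kj'}}{b(b+1)} .
\]
So the mean guessing probability is $(1+bF)/(b+1)$, an identity from \cite{bcw}. It follows that $F\le1$ and that this mean is at least $F$.

The same moment formula shows that the mean of $\sum_\theta(\Tr\sigma(\theta))^2$ is at most $2/b$. Thus the mean of $H(X)$ is at least $\log(b/2)$. By Fano's inequality the mean of $H(X|B)$ is at most $\log2+(1-F)\log b$. Hence for some basis
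\[
I(X:B)\ge F\log b-\log4 .
\]

Define $Z$ as follows, with the choice recorded. With probability $1/b$ measure $\{(I+b\varepsilon A_y)/N\}$, and otherwise measure $X$. Replacing the outcome in the second case by a uniformly random $y$ reproduces $M_\infty$. Finally, $I(Z:B)\ge(1-1/b)I(X:B)$, which proves (b).

\medskip
\textbf{4. Proof of Lemma \ref{main}(c).} Let $\Pi$ be the support projection of $\sigma$. The map
\[
\Phi(e_{jk})=\sigma^{-1/2}\sigma_{jk}\sigma^{-1/2}+\delta_{jk}(I-\Pi)/b
\]
is unital and completely positive. It is therefore dual to a channel from $B$ to $B_1=\mathbb C^b$. By the definition of $F$,
\begin{equation}\label{dec}
\sum_{j,k}\omega\big(L_jL_k^*\otimes\Phi(e_{jk})\big)\ge bF-1/b .
\end{equation}
The column formed by the $L_j$ has norm $\sqrt b$, and the column formed by the $R_j^*$ has norm at most $1$. The corresponding rows have norms at most $1$ and $\sqrt b$. Since $r\le1$, it follows that
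\begin{equation}\label{norms}
\Big\|\frac1b\sum_{j,k}(c_jc_k^*-L_jL_k^*)\otimes e_{jk}\Big\|\le\frac3{\sqrt b},\qquad\Big\|\sum_jc_jc_j^*\Big\|\le(1+\sqrt{rb})^2 .
\end{equation}
Put
\[
P_D=\frac1{b+4\sqrt b}\sum_{j,k}G_jG_k^*\otimes e_{jk},\qquad w=(2+\sqrt{rb})^2 .
\]
By norm convergence, $0\le P_D\le I$ and $\Tr_{B_1}P_D\le(w/b)I$ for large $D$. Our choice of $r$ gives $\log w=o(1)\log b$.

Let $\tau$ be the state of $AB_1C$ obtained from $\omega_D$ by the above channel, and put $f_D=\Tr\tau P_D$. By (\ref{dec}) and (\ref{norms}), $\lim f_D\ge F-o(1)$.

The operator $X=\frac12(I/b+bP_D/w)$ on $AB_1$ satisfies $\Tr_{B_1}X\le I$. By the Golden--Thompson inequality, $\Tr\exp(\log X+\log\tau_A)\le1$. Positivity of relative entropy then gives the first inequality in
\[
-S(B_1|A)\ge\Tr\tau\log X\ge(2f_D-1)\log b-\log(2w).
\]
The second is concavity of the logarithm, applied on the spectrum of $P_D$. Finally, data processing, strong subadditivity and weak monotonicity give
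\[
I(A:B|C)\ge S(B_1|C)-S(B_1|AC)\ge-2S(B_1|A).
\]
The last two displays prove (c).

\medskip
\textbf{5. Proof of (\ref{sub}).} Put $P(t)=\det(I+\rho/t)$ and $P_a(t)=\det(I+\rho_a/t)$, and let $\varphi=\log P_a-\log P$. We use the representations (cf.\ \cite{ddjb})
\begin{equation}\label{ints}
S(\rho_a)-S(\rho)=\int_0^\infty\varphi\,dt,\qquad h(\rho_a)-h(\rho)=\int_0^\infty\Big(\frac1P-\frac1{P_a}\Big)dt .
\end{equation}
The first follows by direct integration. For the second, let $\xi$ be a standard complex Gaussian vector and $X=\langle\xi|\rho|\xi\rangle$. Then $\mathsf EX=1$, $\mathsf Ee^{-X/t}=1/P(t)$, and $-h(\rho)$ equals $\mathsf EX\log X$ up to a constant independent of $\rho$. It remains to note that $x\log x$ equals
\[
\int_0^\infty\Big(e^{-x/t}-1+\frac xt\,1_{t>1}\Big)dt
\]
up to a linear function of $x$.

Let $S(\rho)=S(\rho_a)$, and let $a'$ be the largest eigenvalue of $\rho$. Then $\rho$ majorizes $\rho_{a'}$, so $S(\rho_{a'})\ge S(\rho_a)$ and $a'\le a$. Consider
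\[
J(x)=\Tr(\rho_a-x)_+-\Tr(\rho-x)_+ .
\]
This function is nonpositive on $[0,c]$, concave on $[c,a]$, and zero for $x\ge a$. Hence there is $x_0$ such that $J\le0$ to the left of $x_0$ and $J\ge0$ to the right of it.

Taylor's formula for $\log(t+x)$ gives
\[
(t+x_0)^2\varphi(t)=-\int_0^1J(x)\Big(\frac{t+x_0}{t+x}\Big)^2dx,
\]
and the right side is nonincreasing in $t$. Since $\int\varphi\,dt=0$, there is $t_0>0$ with $\varphi\ge0$ before $t_0$ and $\varphi\le0$ after it. Write
\[
\frac1P-\frac1{P_a}=\varphi\,v,\qquad v=\int_0^1P^{z-1}P_a^{-z}\,dz .
\]
The function $v(t)$ is increasing. By (\ref{ints}),
\[
h(\rho_a)-h(\rho)=\int_0^\infty\varphi(t)\,[v(t)-v(t_0)]\,dt\le0 .
\]

\end{document}
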